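\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\cl}{\mathrm{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Matroid Prophet Inequalities Under Negative Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the matroid prophet inequality, the elements of a matroid carry random values that are revealed one at a time, and a gambler builds a feasible set by irrevocable decisions. Kleinberg and Weinberg \cite{KW12} showed that for independent values she can collect half of the expected offline optimum. For a single choice, it has been known since the work of Rinott and Samuel-Cahn \cite{RS87} that negative dependence can replace independence. To our knowledge, the corresponding question for matroids has remained open.

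We answer it. For every matroid and every negatively associated vector of values, and more generally under weak negative regression, the optimal constant is $1/2$. The strategy is deterministic, uses only the marginal distributions, and tolerates an arrival order chosen after the values are drawn. In uniformly random order we obtain $2-\sqrt2\approx0.586$. Both bounds hold against the ex-ante relaxation and give online contention resolution schemes with the same constants.

We also mark the limits of such extensions. On a matroid, negative association can strictly lower the gambler's optimal reward. Under negative supermodular dependence the ex-ante bound of $1/2$ fails already for a single choice. Last, a gambler who selects the order and makes one choice cannot guarantee more than $\sqrt3-1\approx0.732$ under negative association, although the optimal constant for independent values is about $0.745$.
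\end{abstract}

\section{Introduction}

{\bf Matroid prophet inequalities.} Let $M$ be a matroid on $n$ elements, and let $X_1,\ldots,X_n$ be nonnegative random values attached to them. A \emph{gambler} sees the values sequentially and must take or discard each element on arrival, keeping her selection independent in $M$. A \emph{prophet} sees all values and takes an independent set of maximum total value. When the values are independent, the gambler can secure half of the prophet's expected reward, and no larger fraction is possible. This is due to Krengel, Sucheston and Garling \cite{KS77} for rank one, and to Kleinberg and Weinberg \cite{KW12} in general. Lee and Singla \cite{LS18} proved the same bound against the stronger ex-ante benchmark and deduced an optimal online contention resolution scheme.

Independence is often too much to ask. Values may be shares of a fixed total, draws without replacement from a pool, or the output of a dependent rounding procedure. In such situations one large value is evidence that the others are small. Earlier work on dependent values falls into three groups.

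\begin{itemize}
\item \emph{Arbitrary dependence.} In a fixed order no constant is possible, even for a single choice \cite{HK83}. In random order one can ignore the distribution and run a matroid secretary algorithm. The recent optimal algorithm of Abdi et al.\ \cite{ABHHMS26} then gives $1/e$.

\item \emph{Pairwise independence.} Caragiannis et al.\ \cite{CGLW21} obtained a constant for a single choice, and Gupta et al.\ \cite{GHKL24} did so for several classes of matroids. For general matroids, Dughmi et al.\ \cite{DKP24} proved that no constant exists. A relaxation of independence that is harmless in rank one can thus be fatal for matroids.

\item \emph{Negative dependence.} Rinott and Samuel-Cahn \cite{RS87} proved the single-choice bound of $1/2$ under conditions that cover negatively associated values. They also showed that the gambler earns at least as much on such values as on independent ones with the same marginals. See Dughmi \cite{D20} for a discussion in the context of matroids. Qiu and Singla \cite{QS22} introduced weak negative regression and showed that \emph{offline} contention resolution for matroids keeps its constant $1-1/e$ under this condition. For the online problem in adversarial order we know of no published bound for general matroids, although the greedy scheme of Feldman et al.\ \cite{FSZ16} can be adapted to give $1/4$.
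\end{itemize}

\subsection{Our contribution}

We show that the matroid prophet inequality holds with the optimal constant $1/2$ under weak negative regression. This contains both the theorem of Kleinberg and Weinberg and the single-choice inequality for negatively associated values.

Neither of the two classical arguments extends directly. The comparison with independent values proved by Rinott and Samuel-Cahn is false for matroids, as we show on a graph with five edges. The thresholds of Kleinberg and Weinberg depend on the set selected so far, which is not a monotone function of the values, and negative dependence controls only monotone events.

We therefore use thresholds that are fixed in advance, together with a chain of minors of $M$. Such chains go back to the principal partition of a matroid (see \cite{F80}) and appear in \cite{FSZ16}. Versions that balance thresholds against expected excesses were recently developed for independent values by Kalantarzadeh and Pashkovich \cite{KP26}, MacRury et al.\ \cite{MNV26}, and Abdi et al.\ \cite{ABHM26}. The decomposition we need, and the idea of charging lost excess to the rank of a closure, are theirs; our formulation is closest to \cite{ABHM26}. What we add for adversarial order is the observation that every loss of these strategies is covered by an increasing event in the other values, so that a one-sided correlation inequality suffices. Given the decomposition, the proof is short.

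For random order we change the balance between thresholds and excesses, and exploit the fact that a closure needs time to grow. This gives $2-\sqrt2\approx 0.586$. Here we do not determine the optimal constant. Against the ex-ante benchmark it lies between $2-\sqrt2$ and $1-1/e\approx0.632$. For independent values the upper end is attained \cite{EHKS18,LS18}, and against the prophet it can be exceeded \cite{EH26}.

Finally, we show that negative dependence is not always free. For a single choice with order selection, the optimal constant for independent values is now known to be the i.i.d.\ constant $0.745\ldots$ \cite{PT26,S26}. We prove that this fails under negative association, by adapting a hard instance of Correa et al.\ \cite{CSZ19}.

\subsection{Preliminaries and statement of results}
\label{prelim}

Let $M$ be a matroid on $[n]=\{1,\ldots,n\}$ with rank function $r$. Loops can never be selected, so we assume there are none. For a vector $x$ and a set $A$ we write $x(A)=\sum_{i\in A}x_i$. The matroid polytope is
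\[
P=\{x\in\mathbb{R}_+^n : x(A)\le r(A)\text{ for all }A\subseteq[n]\}\,.
\]
The values $X=(X_1,\ldots,X_n)$ are nonnegative with finite means, and $X_{-i}$ is the vector without its $i$-th coordinate. A Borel set $U$ is an \emph{up-set} if $u\in U$ and $v\ge u$ coordinatewise imply $v\in U$.

\begin{definition}
The vector $X$ satisfies \emph{weak negative regression} (WNR) if, for every $i\in[n]$, every $t\in\mathbb{R}$ and every up-set $U$,
\[
\PP(X_i>t,\ X_{-i}\in U)\le \PP(X_i>t)\,\PP(X_{-i}\in U)\,.
\]
\end{definition}

For Bernoulli variables this is the condition of \cite{QS22}. Taking limits gives the same inequality with $X_i\ge t$. Integrating over level sets then gives
\begin{equation}\label{cov}
\EE\big(\varphi(X_i)\,\psi(X_{-i})\big)\le \EE\big(\varphi(X_i)\big)\,\EE\big(\psi(X_{-i})\big)
\end{equation}
for all nonnegative nondecreasing Borel functions $\varphi$ and $\psi$. \emph{Negative association} \cite{JP83} asks for this inequality for nondecreasing functions of any two disjoint groups of coordinates, so it implies WNR. Independent variables, multinomial counts and random permutations of a fixed list are negatively associated. The property is preserved by joining independent families and by applying nondecreasing functions to disjoint groups of coordinates \cite{JP83}.

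The prophet's reward is $\OPT=\EE(\max_I X(I))$, where $I$ ranges over the independent sets of $M$. If $F_i^{-1}$ is the quantile function of $X_i$, the \emph{ex-ante relaxation} is
\[
\EA=\max_{x\in P}\ \sum_{i\in[n]}R_i(x_i)\,,\qquad R_i(x_i)=\int_0^{x_i}F_i^{-1}(1-q)\,dq\,.
\]
For any joint law we have $\OPT\le\EA$. Indeed, the probabilities $x_i$ with which the prophet selects the elements form a point of $P$, and $X_i$ contributes at most $R_i(x_i)$ on an event of probability $x_i$. Since $v\le \tau+(v-\tau)^+$ for all $v$, we also have
\begin{equation}\label{tangent}
R_i(x_i)\le \tau x_i+\EE(X_i-\tau)^+\qquad\text{for every }\tau\ge0\,.
\end{equation}

Our strategies are described by a vector of thresholds $\tau\in\mathbb{R}_+^n$. Let $t_1>\cdots>t_m$ be its distinct entries, and define
\[
B_j=\{i:\tau_i=t_j\}\,,\qquad K_j=B_1\cup\cdots\cup B_j\,,\qquad K_0=\emptyset\,.
\]
On the \emph{block} $B_j$ we place the minor $(M|K_j)/K_{j-1}$. Its rank function is
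\[
r_j(A)=r(K_{j-1}\cup A)-r(K_{j-1})\,,\qquad A\subseteq B_j\,,
\]
and we denote its closure operator by $\cl_j$. The gambler runs the greedy algorithm in each block on the \emph{candidates} $C_j=\{i\in B_j: X_i>t_j\}$.

\begin{algorithm}[H]
\caption{Chain strategy with thresholds $\tau$}
\begin{algorithmic}[1]
\STATE Set $A_1=\cdots=A_m=\emptyset$
\FOR{each arriving element $i$, with $i\in B_j$}
  \IF{$X_i>t_j$ and $i\notin\cl_j(A_j)$}
    \STATE Take $i$ and add it to $A_j$
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The selection is independent in $M$, because submodularity gives
\[
r(A_1\cup\cdots\cup A_j)-r(A_1\cup\cdots\cup A_{j-1})\ge r_j(A_j)=|A_j|\,.
\]
We write $\ALG_\sigma$ for the realized reward when the arrival order is $\sigma$. The first theorem settles the adversarial case.

\begin{theorem}\label{main}
For every matroid and all marginal distributions there is a chain strategy such that, for every WNR vector $X$ with these marginals,
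\[
\EE\Big(\min_\sigma \ALG_\sigma\Big)\ge \tfrac12\,\EA\ge\tfrac12\,\OPT\,.
\]
The constant $1/2$ cannot be improved by any strategy.
\end{theorem}

A random order allows a larger constant.

\begin{theorem}\label{random}
For every matroid and all marginal distributions there is a strategy such that, for every WNR vector $X$ with these marginals and an independent uniformly random order $\sigma$,
\[
\EE(\ALG_\sigma)\ge(2-\sqrt2)\,\EA\,.
\]
\end{theorem}

The last theorem collects the negative results.

\begin{theorem}\label{limits}
\begin{enumerate}
\item[(a)] There is a negatively associated instance on a graphic matroid, with a fixed order, in which the optimal gambler earns strictly less than on independent values with the same marginals.
\item[(b)] For one choice in a fixed order, no guarantee above $\frac{19}{39}\EA$ holds for all negatively supermodular dependent values.
\item[(c)] For one choice with order selection, no guarantee above $(\sqrt3-1)\OPT$ holds for all negatively associated values.
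\end{enumerate}
\end{theorem}

In (b), \emph{negative supermodular dependence} means that $\EE f(X)\le\EE f(X^*)$ for every supermodular $f$, where $X^*$ has independent coordinates and the same marginals. For Bernoulli variables this is the submodular dominance of \cite{QS22}, which follows from WNR and underlies the offline result there.

Section \ref{single} treats instances in which one threshold suffices and contains the key correlation lemma. Section \ref{general} proves Theorem \ref{main}. Section \ref{beat} analyzes random order and derives the contention resolution schemes. Section \ref{upper} proves Theorem \ref{limits}. Section \ref{atoms} supplies a truncation lemma used in the proof of Theorem \ref{random}.

\section{A Single Threshold}
\label{single}

We begin with the case of one block, where the strategy is the greedy algorithm on the values above a threshold.

\begin{proposition}\label{oneblock}
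Let $X$ be WNR, let $t\ge0$ and put $y_i=\EE(X_i-t)^+$. If $y(A)\le t\,r(A)$ for all $A\subseteq[n]$, then the strategy with all thresholds equal to $t$ satisfies
\[
\EE\Big(\min_\sigma\ALG_\sigma\Big)\ge y([n])\,.
\]
This holds also for matroids with loops.
\end{proposition}

\begin{proof}
Let $C=\{i:X_i>t\}$. In every order the strategy takes a basis of $C$, which has $r(C)$ elements. Every basis of $C$ contains each $i\in C$ with $i\notin\cl(C\setminus\{i\})$. Splitting each selected value into $t$ and a positive excess, we get
\[
\min_\sigma\ALG_\sigma\ge t\,r(C)+\sum_{i\in[n]}(X_i-t)^+-\sum_{i\in[n]}(X_i-t)^+\,\one\{i\in\cl(C\setminus\{i\})\}\,.
\]
By Lemma \ref{blocking} below, the last sum has expectation at most $t\,\EE(r(C))$. It is therefore covered by the first term, and the middle term has expectation $y([n])$.
\end{proof}

In rank one the equation $\sum_i\EE(X_i-t)^+=t$ has a solution $t\ge0$, by continuity. For this $t$ the proposition gives a reward of at least $t$, while \eqref{tangent} gives $\EA\le2t$. We recover the classical result.

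\begin{corollary}[\cite{RS87}]
For one choice and negatively associated values, a single threshold earns at least $\OPT/2$.
\end{corollary}

It remains to prove the lemma. We state it in a form that also serves for random order.

\begin{lemma}\label{blocking}
Let $X$ be WNR, and consider a matroid on $B\subseteq[n]$ with rank function $\rho$ and closure $\cl$. Let $t,\kappa\ge0$, and suppose that $y_i=\EE(X_i-t)^+$ satisfies $y(A)\le\kappa\,\rho(A)$ for all $A\subseteq B$. Fix $D\subseteq B$ and let $C=\{i\in D:X_i>t\}$. Then
\[
\sum_{i\in B}\EE\Big((X_i-t)^+\,\one\{i\in\cl(C\setminus\{i\})\}\Big)\le\kappa\,\EE(\rho(C))\,.
\]
\end{lemma}

\begin{proof}
The set $C\setminus\{i\}$ depends only on $X_{-i}$ and grows with it. Since closure is monotone, $\one\{i\in\cl(C\setminus\{i\})\}$ is a nondecreasing function of $X_{-i}$. By \eqref{cov}, the left-hand side is at most
\begin{align*}
\sum_{i\in B}y_i\,\PP\big(i\in\cl(C\setminus\{i\})\big)
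&\le\sum_{i\in B}y_i\,\PP\big(i\in\cl(C)\big)\\
&=\EE\big(y(\cl(C))\big)\\
&\le\kappa\,\EE\big(\rho(\cl(C))\big)=\kappa\,\EE(\rho(C))\,.\qedhere
\end{align*}
\end{proof}

\section{Arbitrary Matroids and Proof of Theorem \ref{main}}
\label{general}

In general, a single threshold that is high enough for Proposition \ref{oneblock} is too high for most of the matroid. We need each block to meet the hypothesis with no slack.

\begin{definition}
Let $\beta>0$. A threshold vector $\tau$ is \emph{$\beta$-balanced} if the expected excesses $y_i=\EE(X_i-\tau_i)^+$ satisfy, for every $j\in[m]$,
\[
y(A)\le\beta\,t_j\,r_j(A)\quad\text{for all }A\subseteq B_j\,,\qquad y(B_j)=\beta\,t_j\,r_j(B_j)\,.
\]
\end{definition}

This condition involves only the marginals. For $\beta=1$ the next lemma is the decomposition of \cite{ABHM26}; see also \cite{KP26,MNV26}. We include a variational proof for completeness.

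\begin{lemma}\label{exists}
For every $\beta>0$ there is a $\beta$-balanced threshold vector.
\end{lemma}

\begin{proof}
For $\tau\in\mathbb{R}_+^n$ define
\[
\Phi(\tau)=\beta\int_0^\infty t\;r(\{i:\tau_i>t\})\,dt-\sum_{i\in[n]}\int_0^{\tau_i}\EE(X_i-u)^+\,du\,.
\]
This function is continuous. As $M$ has no loops,
\[
\Phi(\tau)\ge\frac\beta2\,\|\tau\|_\infty^2-\|\tau\|_\infty\sum_{i\in[n]}\EE(X_i)\,,
\]
so $\Phi$ attains its minimum. Let $\tau$ be a minimizer, with blocks $B_1,\ldots,B_m$.

Fix $A\subseteq B_j$ and raise the thresholds in $A$ by a small $\varepsilon>0$. The set $\{i:\tau_i>t\}$ changes only for $t\in[t_j,t_j+\varepsilon)$, where it passes from $K_{j-1}$ to $K_{j-1}\cup A$. Since $u\mapsto\EE(X_i-u)^+$ is continuous, $\Phi$ changes by
\[
\varepsilon\,\big(\beta\,t_j\,r_j(A)-y(A)\big)+o(\varepsilon)\,.
\]
Minimality gives $y(A)\le\beta t_jr_j(A)$.

If $t_j=0$, this already forces $y(B_j)=0=\beta t_jr_j(B_j)$. If $t_j>0$, lower all thresholds in $B_j$ by a small $\varepsilon>0$. For $t\in[t_j-\varepsilon,t_j)$ the set passes from $K_j$ to $K_{j-1}$, so $\Phi$ changes by
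\[
\varepsilon\,\big(y(B_j)-\beta\,t_j\,r_j(B_j)\big)+o(\varepsilon)\,.
\]
Minimality now gives the reverse inequality for $B_j$.
\end{proof}

We compare both the gambler and the benchmark with the quantity
\[
\Pi=\sum_{j\in[m]}t_j\,r_j(B_j)\,.
\]

\begin{lemma}\label{benchmark}
If $\tau$ is $\beta$-balanced, then $y([n])=\beta\,\Pi$, and $\sum_i\tau_ix_i\le\Pi$ for every $x\in P$. In particular $\EA\le(1+\beta)\,\Pi$.
\end{lemma}

\begin{proof}
The first claim follows by summing the equalities in the definition. For the second, put $t_{m+1}=0$ and sum by parts:
\[
\sum_{i\in[n]}\tau_ix_i=\sum_{j\in[m]}(t_j-t_{j+1})\,x(K_j)\le\sum_{j\in[m]}(t_j-t_{j+1})\,r(K_j)=\Pi\,.
\]
The last claim follows from these two and \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a $1$-balanced vector $\tau$. The chain strategy treats the blocks separately, and the values in each block form a WNR vector. Applying Proposition \ref{oneblock} to the minor on each block, and then Lemma \ref{benchmark}, we obtain
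\[
\EE\Big(\min_\sigma\ALG_\sigma\Big)\ge\sum_{j\in[m]}y(B_j)=\Pi\ge\tfrac12\,\EA\,.
\]
Optimality follows from the usual independent example in rank one. Let $X_1=1$ arrive first, and let $X_2$ equal $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. Every strategy earns at most $1$, while $\OPT=2-\varepsilon$.
\end{proof}

\section{Beating $1/2$ in Random Order}
\label{beat}

The proof above regards an element as lost whenever the other candidates span it. In random order, only the candidates that arrive earlier matter. This helps as long as candidates are not so numerous that their closure is complete almost at once. We first impose a condition that rules this out.

\begin{definition}
An instance is \emph{sparse} if the vector $(\PP(X_i>0))_{i\in[n]}$ belongs to $P$.
\end{definition}

For a sparse instance, $\EA=\sum_i\EE(X_i)$.

\begin{proposition}\label{sparse}
Let $X$ be sparse and WNR, let $\beta\ge1$, and let $\tau$ be $\beta$-balanced. In uniformly random order the chain strategy satisfies
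\[
\EE(\ALG_\sigma)\ge\frac{1}{1+\beta}\left(\beta-\frac{(\beta-1)^2}{2\beta}\right)\EA\,.
\]
For $\beta=1+\sqrt2$ the factor equals $2-\sqrt2$.
\end{proposition}

\begin{proof}
Generate the order by arrival times $U_1,\ldots,U_n$ that are uniform on $[0,1]$, independent of each other and of $X$. Fix a block $B_j$ and define
\[
C_j(s)=\{i\in C_j:U_i<s\}\,,\qquad f_j(s)=\EE\big(r_j(C_j(s))\big)\,,\qquad p_j=\EE(|C_j|)\,.
\]
The elements taken from $B_j$ before time $s$ form a basis of $C_j(s)$. Hence the expected number taken from $B_j$ is $f_j(1)$, and a candidate $i$ is rejected exactly when $i\in\cl_j(C_j(U_i))$. The set $C_j(s)\setminus\{i\}$ does not involve $U_i$. Conditioning on $U_i=s$, we find that the expected total excess of the rejected candidates in $B_j$ is
\[
\int_0^1\sum_{i\in B_j}\EE\Big((X_i-t_j)^+\,\one\{i\in\cl_j(C_j(s)\setminus\{i\})\}\Big)\,ds\,.
\]
For fixed $s$, condition on all arrival times and apply Lemma \ref{blocking} with $D=\{i\in B_j:U_i<s\}$ and $\kappa=\beta t_j$. This bounds the integrand by $\beta t_jf_j(s)$. The expected reward from $B_j$ is therefore at least
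\begin{equation}\label{blockreward}
t_jf_j(1)+y(B_j)-\beta\,t_j\int_0^1f_j(s)\,ds\,.
\end{equation}

Rank is at most cardinality, so $f_j(s)\le s\,p_j$. Also $f_j(s)\le f_j(1)$. We use the first bound for $s\le1-1/\beta$ and the second afterwards:
\[
\beta\int_0^1f_j(s)\,ds\le\frac{\beta\,p_j}{2}\Big(1-\frac1\beta\Big)^2+f_j(1)=\frac{(\beta-1)^2}{2\beta}\,p_j+f_j(1)\,.
\]
Substituting in \eqref{blockreward} and summing over the blocks gives
\[
\EE(\ALG_\sigma)\ge y([n])-\frac{(\beta-1)^2}{2\beta}\sum_{i\in[n]}\tau_i\,\PP(X_i>\tau_i)\,.
\]
By sparsity, the vector $(\PP(X_i>\tau_i))_i$ lies in $P$. Lemma \ref{benchmark} then yields
\[
\EE(\ALG_\sigma)\ge\left(\beta-\frac{(\beta-1)^2}{2\beta}\right)\Pi
\qquad\text{and}\qquad
\Pi\ge\frac{\EA}{1+\beta}\,.
\]
The expression in parentheses is positive, so the claim follows. For $\beta=1+\sqrt2$ it equals $2$, and $2/(2+\sqrt2)=2-\sqrt2$.
\end{proof}

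\begin{proof}[Proof of Theorem \ref{random}]
By Lemma \ref{truncate} in Section \ref{atoms}, the gambler can replace each arriving value $X_i$ by a value $\widetilde X_i\le X_i$, in such a way that $\widetilde X$ is sparse and WNR and $\sum_i\EE(\widetilde X_i)=\EA$. She runs the strategy of Proposition \ref{sparse} on $\widetilde X$. Her true reward is at least the reward measured by $\widetilde X$.
\end{proof}

No constant above $1-1/e$ is possible in Theorem \ref{random}. For one choice among $n$ independent Bernoulli variables of mean $1/n$, we have $\EA=1$ and $\OPT=1-(1-1/n)^n$. We do not know whether $1-1/e$ can be reached under WNR on every matroid.

Since our bounds are ex-ante, the duality argument of Lee and Singla \cite{LS18} turns them into guarantees for every element.

\begin{corollary}\label{crs}
Let $S\subseteq[n]$ be a random set whose indicator vector is WNR and has mean $x\in P$. Suppose that membership in $S$ is revealed online. For every fixed order there is a randomized online rule that selects an independent subset of $S$ containing each $i$ with probability at least $x_i/2$, and this constant is optimal. In uniformly random order, $1/2$ can be replaced by $2-\sqrt2$.
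\end{corollary}

\begin{proof}
Let $c$ be the relevant constant. Consider the rules specified by an ordered partition of $[n]$ into blocks and a set $D\subseteq[n]$, which run the greedy algorithm on $S\cap D$ in each of the corresponding minors. There are finitely many such rules. Let $a_i(\pi)$ be the probability that rule $\pi$ selects $i$.

For $w\in\mathbb{R}_+^n$, the values $X_i=w_i\one\{i\in S\}$ are sparse and WNR, with $\EA=\sum_iw_ix_i$. A chain strategy on these values is one of the rules above, with $D=\{i:w_i>\tau_i\}$. By Theorem \ref{main} or Proposition \ref{sparse}, some rule $\pi$ satisfies
\[
\sum_{i\in[n]}w_i\big(a_i(\pi)-c\,x_i\big)\ge0\,.
\]
As this holds for every $w$, the minimax theorem provides a distribution over rules with $\EE_\pi(a_i(\pi))\ge c\,x_i$ for all $i$.

For optimality, take rank one and independent memberships with $x=(1-\varepsilon,\varepsilon)$. A rule with constant $c$ is still free at the second element with probability at most $1-c(1-\varepsilon)$, so $c\le1/(2-\varepsilon)$.
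\end{proof}

The distribution over rules in Corollary \ref{crs} may depend on the law of $S$ and, in the first statement, on the order.

\section{Upper Bounds: Proof of Theorem \ref{limits}}
\label{upper}

In all three examples the gambler may know the whole joint law.

\begin{proof}[Proof of Theorem \ref{limits}(a)]
Take the graph with edges $up$, $uq$, $uv$, $pv$, $qv$, arriving in this order. It consists of two triangles that share $uv$. Each of $X_{up}$ and $X_{uq}$ is uniform on $\{0,2\}$, and $X_{uv}=1$. Each of $X_{pv}$ and $X_{qv}$ equals $1/\varepsilon$ with probability $\varepsilon<1/4$ and $0$ otherwise, independently of everything else.

Suppose first that $X_{up}+X_{uq}=2$, which makes the vector negatively associated. Each of the last two edges contributes at most $1$ in expectation. If the gambler takes both $uv$ and the edge of value $2$, one of the last two edges becomes infeasible, and her conditional expected reward is at most $3+1$. Otherwise it is at most $2+2$. So she earns at most $4$.

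Suppose now that all values are independent. Let the gambler take each of $up$ and $uq$ when it is positive, and take $uv$ only when both are zero. She then takes the first positive edge among $pv$ and $qv$, if there is one. This is always feasible and earns $2+\frac14+(2-\varepsilon)>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(b)]
Let $\varepsilon<1/3$, and let $X_4$, which arrives last, equal $4/(9\varepsilon)$ with probability $\varepsilon$ and $0$ otherwise. Given $X_4=0$, the variables $X_1,X_2,X_3$ are independent Bernoulli variables of mean $1/3$. Given $X_4>0$, the triple is uniform on the unit vectors $e_1,e_2,e_3$.

A supermodular function $g$ on $\{0,1\}^3$ satisfies
\[
g(z)\ge g(0)+\sum_{i=1}^3z_i\big(g(e_i)-g(0)\big)\,.
\]
Its mean under the independent law is thus at least $\frac13\sum_ig(e_i)$. Applying this to $g=f(\,\cdot\,,4/(9\varepsilon))$ shows that $\EE f(X)\le\EE f(X^*)$ for every supermodular $f$.

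Let $q_i$ be the probability that the gambler stops within the first three steps when $(X_1,X_2,X_3)=e_i$. It does not depend on $X_4$, which she has not yet seen. Given $X_4=0$, each pattern $e_i$ has probability $4/27$, and two or more ones occur with probability $7/27$. Her expected reward is therefore at most
\[
\Big(\frac7{27}+\frac4{27}\sum_{i=1}^3q_i\Big)+\varepsilon+\frac49\cdot\frac13\sum_{i=1}^3(1-q_i)=\frac{19}{27}+\varepsilon\,.
\]
Here the term $\varepsilon$ bounds the reward from the first three values when $X_4>0$. The point $x=(\frac13,\frac13,\frac13-\varepsilon,\varepsilon)$ shows that $\EA\ge\frac{39}{27}-\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

Correa et al.\ \cite{CSZ19} proved the bound $\sqrt3-1$ for independent values in random order, using one sure value among many rare large ones. We use their instance and their calculation. The only change is that the position of the sure value is now hidden in the joint law, where selecting the order cannot affect it.

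\begin{proof}[Proof of Theorem \ref{limits}(c)]
Let $a=\sqrt3-1$ and let $J$ be uniform on $[n]$. Let $Y_1,\ldots,Y_n$ be independent of each other and of $J$, each equal to $n$ with probability $1/n^2$ and $0$ otherwise. Put
\[
X_i=\max\{a\,\one\{J=i\},\,Y_i\}\,.
\]
By the closure properties recalled in Section \ref{prelim}, $X$ is negatively associated. Writing $\pi_n=1-(1-1/n^2)^n$, we have
\[
\OPT=n\pi_n+a(1-\pi_n)\xrightarrow[n\to\infty]{}1+a\,.
\]

The vector $X$ is exchangeable. Whatever order the gambler selects, even adaptively, the sequence she observes has the law of $(X_1,\ldots,X_n)$. We may thus fix this order and then reveal $J$ to her, which can only help. If $J=j$ and she stops at time $T$, her reward is at most
\[
\sum_{i\le j}Y_i+a\,\one\{T=j\}+\one\{T>j\}\sum_{i>j}Y_i\,.
\]
Given $J=j$, the event $\{T>j\}$ is independent of $(Y_i)_{i>j}$. As $\EE(Y_i)=1/n$, her conditional expected reward is at most $j/n+\max\{a,1-j/n\}$. The average over $j$ converges to
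\[
\int_0^1\max\{a+s,1\}\,ds=1+\frac{a^2}2\,.
\]
Finally, $(1+a^2/2)/(1+a)=\sqrt3-1$.
\end{proof}

\section{Truncating General Distributions}
\label{atoms}

We close with the reduction to sparse instances. When the marginals are continuous, the gambler simply ignores the values below suitable quantiles. Atoms require tie-breaking, and we must check that this preserves WNR.

\begin{lemma}\label{truncate}
Let $X$ be WNR. There is a sparse WNR vector $\widetilde X$ with $0\le\widetilde X\le X$ and $\sum_i\EE(\widetilde X_i)=\EA$. Each $\widetilde X_i$ is obtained from $X_i$ and an independent coin, by a rule that depends only on the matroid and the marginals.
\end{lemma}

\begin{proof}
Let $x\in P$ attain the maximum in the definition of $\EA$. For each $i$ choose $\theta_i\in[0,\infty]$ and $\lambda_i\in[0,1]$ with
\[
\PP(X_i>\theta_i)+\lambda_i\,\PP(X_i=\theta_i)=x_i\,.
\]
Let $\xi_1,\ldots,\xi_n$ be Bernoulli variables with means $\lambda_i$, independent of each other and of everything else, and define
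\[
\widetilde X_i=\begin{cases}X_i&\text{if }X_i>\theta_i,\text{ or if }X_i=\theta_i\text{ and }\xi_i=1,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\PP(\widetilde X_i>0)\le x_i$ and $\EE(\widetilde X_i)=R_i(x_i)$. Hence $\widetilde X$ is sparse and has the required total mean.

For each outcome of the coin, $\widetilde X_i$ is a nondecreasing function of $X_i$. Fix $i$, $t$ and an up-set $U$. Averaging over the coins gives nondecreasing functions
\[
\varphi(X_i)=\PP(\widetilde X_i>t\mid X)\,,\qquad\psi(X_{-i})=\PP(\widetilde X_{-i}\in U\mid X)\,.
\]
Given $X$, the two events depend on disjoint sets of coins. By \eqref{cov},
\[
\PP(\widetilde X_i>t,\ \widetilde X_{-i}\in U)=\EE\big(\varphi(X_i)\,\psi(X_{-i})\big)\le\PP(\widetilde X_i>t)\,\PP(\widetilde X_{-i}\in U)\,,
\]
so $\widetilde X$ is WNR.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHHMS26}
H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, S. Singla,
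{\em As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet},
arXiv:2611.08869, 2026.

\bibitem{ABHM26}
H. Abdi, K. Banihashem, M. Hajiaghayi, D. Mittal,
{\em Optimal matroid prophets against almighty adversaries and delegation},
arXiv:2611.30933, 2026.

\bibitem{CGLW21}
I. Caragiannis, N. Gravin, P. Lu, Z. Wang,
{\em Relaxing the independence assumption in sequential posted pricing, prophet inequality, and random bipartite matching},
WINE, 2021.

\bibitem{CSZ19}
J. Correa, R. Saona, B. Ziliotto,
{\em Prophet secretary through blind strategies},
SODA, 2019.

\bibitem{D20}
S. Dughmi,
{\em The outer limits of contention resolution on matroids and connections to the secretary problem},
ICALP, 2020. arXiv:1909.04268.

\bibitem{DKP24}
S. Dughmi, Y.H. Kalayci, N. Patel,
{\em Limitations of stochastic selection with pairwise independent priors},
arXiv:2310.05240, 2023.

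\bibitem{EHKS18}
S. Ehsani, M. Hajiaghayi, T. Kesselheim, S. Singla,
{\em Prophet secretary for combinatorial auctions and matroids},
SODA, 2018, pp.~700--714.

\bibitem{EH26}
H. Esfandiari, M. Hajiaghayi,
{\em Prophet secretary for matroids and XOS valuations: A separation at $1-1/e$ and a $0.6767$ guarantee for i.i.d.\ weights},
arXiv:2611.06891, 2026.

\bibitem{FSZ16}
M. Feldman, O. Svensson, R. Zenklusen,
{\em Online contention resolution schemes},
SODA, 2016.

\bibitem{F80}
S. Fujishige,
{\em Lexicographically optimal base of a polymatroid with respect to a weight vector},
Mathematics of Operations Research, 5(2) (1980), pp.~186--196.

\bibitem{GHKL24}
A. Gupta, J. Hu, G. Kehne, R. Levin,
{\em Pairwise-independent contention resolution},
arXiv:2406.15876, 2024.

\bibitem{HK83}
T.P. Hill, R.P. Kertz,
{\em Stop rule inequalities for uniformly bounded sequences of random variables},
Trans. Amer. Math. Soc., 278 (1983), pp.~197--207.

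\bibitem{JP83}
K. Joag-Dev, F. Proschan,
{\em Negative association of random variables with applications},
The Annals of Statistics, 11(1) (1983), pp.~286--295.

\bibitem{KP26}
S. Kalantarzadeh, K. Pashkovich,
{\em Simple and almost non-adaptive $\frac12$-approximation for matroid prophet inequalities},
arXiv:2607.20269, 2026.

\bibitem{KW12}
R. Kleinberg, S.M. Weinberg,
{\em Matroid prophet inequalities},
STOC, 2012, pp.~123--136.

\bibitem{KS77}
U. Krengel, L. Sucheston,
{\em Semiamarts and finite values},
Bull. Amer. Math. Soc., 83(4) (1977), pp.~745--747.

\bibitem{LS18}
E. Lee, S. Singla,
{\em Optimal online contention resolution schemes via ex-ante prophet inequalities},
ESA, 2018.

\bibitem{MNV26}
C. MacRury, P. Nuti, J. Vondr\'ak,
{\em Prophet inequalities and online contention resolution for matchoids},
arXiv:2609.20939, 2026.

\bibitem{PT26}
B. Peng, Z.G. Tang,
{\em Order-selection prophet inequality goes i.i.d.},
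arXiv:2610.34892, 2026.

\bibitem{QS22}
F. Qiu, S. Singla,
{\em Submodular dominance and applications},
APPROX/RANDOM, 2022.

\bibitem{RS87}
Y. Rinott, E. Samuel-Cahn,
{\em Comparisons of optimal stopping values and prophet inequalities for negatively dependent random variables},
The Annals of Statistics, 15(4) (1987), pp.~1482--1490.

\bibitem{S26}
N. Singhal,
{\em The sharp free-order prophet inequality},
arXiv:2612.26700, 2026.

\end{thebibliography}
\end{document}
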